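\documentclass[a4paper,11pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}

\newcommand{\A}{\mathcal{A}_{reg}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}

\title{A short proof of the mod 2 monodromy theorem\\ for the $SL(2,\mathbb{C})$ Hitchin fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Schaposnik's theorem, which determines the monodromy group of the points of order two in the fibres of the $SL(2,\mathbb{C})$ Hitchin fibration over a compact Riemann surface of genus $g\geq 3$. A point of order two is a square root of the line bundle defined by a set of zeros of a quadratic differential. The square roots attached to pairs of zeros form a connected family, and the collision of two zeros gives a transvection. These two facts determine the group. The proof needs no braid groups, no cell decompositions and no Picard--Lefschetz theory.
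\end{abstract}

\section{Overview and statement of results}

Hitchin's fibration \cite{Hit87} maps the moduli space of $SL(2,\mathbb{C})$-Higgs bundles on a compact Riemann surface $\Sigma$ to the space of quadratic differentials. Over the set $\A$ of differentials with simple zeros its fibres are Prym varieties. The points of order two in such a fibre form a $\Z_2$-vector space $P[2]$, and correspond to $SL(2,\mathbb{R})$-Higgs bundles. The result which Schaposnik's thesis calls its main theorem (\cite[Section 5.3.3]{thesis}, see also \cite{Sch13}) describes the action of $\pi_1(\A)$ on $P[2]$. The purpose of this paper is to reprove it, under the same hypothesis on the genus.

\medskip
\noindent\textbf{Theorem \ref{main}.} \textit{Let $\Sigma$ have genus $g\geq 3$. In any basis of $P[2]\cong\Z_2^{6g-6}$ whose first $2g$ vectors span the subspace pulled back from $\Sigma$, the monodromy group consists of all the matrices
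\[
\left(\begin{array}{c|c} I_{2g}&A\\ \hline 0&\pi\end{array}\right),
\]
where
\begin{itemize}
\item $\pi$ runs over the symmetric group $S_{4g-4}$, acting on the space $\Z_2^{4g-5}\subset \Z_2^{4g-4}$ of vectors of even weight, taken modulo $(1,\ldots,1)$;
\item $A$ runs over all $2g\times(4g-6)$ matrices over $\Z_2$.
\end{itemize}}

The original proof starts from generators of the monodromy which Copeland \cite{Cop} attached to the edges of a graph on a hyperelliptic curve. It uses work of Walker \cite{Wal} to pass to other curves, and then computes with the resulting matrices. The closest later proof is that of Baraglia and Schaposnik \cite{BS}. They relate $\pi_1(\A)$ to the kernel of the Abel--Jacobi map on the braid group of $\Sigma$, and show that this kernel is generated by swaps along arcs. They then lift the swaps to $\A$, and identify their action with Dehn twists of the spectral curve. Baraglia \cite{Bar} treats every rank, by constructing vanishing cycles and applying Janssen's classification of vanishing lattices. These works also describe the integral monodromy, which we do not consider.

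All three approaches construct a loop in $\A$ for each member of a family of arcs in $\Sigma$, and follow its action on the homology of the spectral curve. Here we construct a single loop, a small circle, and the topology of the spectral curve plays no role. The other loops are supplied by the connectedness of the surface
\[
\{(x,y,N)\in\Sigma\times\Sigma\times\Pic^1(\Sigma)\ :\ N^2\cong\Oh(x+y)\}.
\]
The strategy is adapted from Harris' proof that the monodromy of the hyperplane sections of a curve is the symmetric group (\cite{Har}, \cite[Chapter III, \S1]{ACGH}). There an irreducible incidence variety gives double transitivity, and a simple tangency gives a transposition. Our observation is that both steps survive when a square root $N$ is added to the pair of points, and that this suffices to produce the whole block $A$.

In Section \ref{sec:fib} we describe $P[2]$ by means of line bundles on $\Sigma$, and in Section \ref{sec:mon} we prove the theorem. Section \ref{sec:app} gives the orbits of the group and an extension to twisted Higgs bundles. Apart from the spectral description of the fibres, we use only textbook results, principally the Riemann--Roch and Bertini theorems and the fact that the Abel--Jacobi map $\Sigma\to\Pic^1(\Sigma)$ is an isomorphism on $H_1(\,\cdot\,,\Z)$.

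\section{The fibres of the Hitchin fibration}\label{sec:fib}

In this section we fix notation and express the monodromy in terms of data on $\Sigma$. Throughout, $g\geq3$ and $K$ is the canonical bundle of $\Sigma$.

\subsection{The regular fibres}

Let $\mathcal{A}=H^0(\Sigma,K^2)$. The differentials with simple zeros form a Zariski open subset $\A\subset\mathcal{A}$, which is non-empty by Bertini's theorem, and hence connected. For $a\in\A$, the equation $\eta^2+a=0$ in the total space of $K$ defines a smooth double cover $\rho:S\to\Sigma$, with involution $\tau(\eta)=-\eta$. It is branched over the set $Z$ of the $4g-4$ zeros of $a$, and
\begin{equation}\label{direct}
\rho_*\Oh_S=\Oh\oplus \eta K^{-1}
\end{equation}
is the decomposition into eigenspaces of $\tau$.

The kernel $\Prym(S,\Sigma)$ of the norm map $\Nm:\Pic^0(S)\to\Pic^0(\Sigma)$ is an abelian variety of dimension $3g-3$. Once $K^{1/2}$ is chosen, the map $M\mapsto\rho_*(M\otimes\rho^*K^{1/2})$ identifies the family of these varieties with the Hitchin fibration over $\A$ (\cite[\S8]{Hit87}, \cite{BNR}). The groups $P[2]\subset\Prym(S,\Sigma)$ of points killed by $2$ therefore have order $2^{6g-6}$, and form a covering space of $\A$. We write $G_0\subset GL(P[2])$ for its monodromy group at a base point $a$.

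\subsection{The points of order two}

We regard a subset $D\subset Z$ as a reduced divisor, and write $\tilde D$ for its reduced preimage in $S$, so that $\rho^*D=2\tilde D$. The subsets of $Z$ of even cardinality form a $\Z_2$-vector space of dimension $4g-5$ under the symmetric difference $\triangle$. Let $W$ be its quotient by the line $\{\emptyset,Z\}$. This is the $(4g-6)$-dimensional representation of $S_{4g-4}$ which appears in the theorem.

\begin{definition}
For $D\subset Z$ and a line bundle $N$ on $\Sigma$ with $N^2\cong\Oh(D)$, we put
\[
[D,N]:=\Oh_S(\tilde D)\otimes\rho^*N^{-1}.
\]
\end{definition}

The following description is classical (see \cite{Mum} and \cite[\S6]{Hit13}), and we include a proof.

\begin{proposition}\label{model}
The elements of $P[2]$ are exactly the line bundles $[D,N]$. The map $\partial[D,N]=D$ gives an exact sequence
\[
0\longrightarrow J\longrightarrow P[2]\stackrel{\partial}{\longrightarrow}W\longrightarrow0,
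\]
where $J=\{[\emptyset,N]: N^2\cong\Oh\}\cong\Z_2^{2g}$ is the subspace pulled back from $\Sigma$.
\end{proposition}

\begin{proof}
The pairs $(D,N)$ form a group of order $2^{4g-5}\cdot2^{2g}$ under
\[
(D,N)\cdot(D',N')=\bigl(D\triangle D',\ N\otimes N'\otimes\Oh(-D\cap D')\bigr),
\]
and $(D,N)\mapsto[D,N]$ is a homomorphism. The norm of $[D,N]$ is $\Oh(D)\otimes N^{-2}\cong\Oh$, and its square is the pullback of this same bundle. Hence $[D,N]\in P[2]$.

The bundle $[D,N]$ is trivial exactly when $\rho^*N$ has a section with divisor $\tilde D$. Such a section is an eigenvector of $\tau$, since its divisor is invariant. By (\ref{direct}) it is $\rho^*s$ or $\eta\,\rho^*s$, for a holomorphic section $s$ of $N$ or of $N\otimes K^{-1}$ respectively. Any zero of $s$ would give $\tilde D$ either a multiple point or a point outside $\tilde Z$, so $s$ has no zeros. As $\eta$ has divisor $\tilde Z$, the kernel of our homomorphism consists of $(\emptyset,\Oh)$ and $(Z,K)$. The image thus has order $2^{6g-6}$, and is all of $P[2]$. Dividing the group of pairs by $(Z,K)$ gives the exact sequence.
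\end{proof}

Parallel transport is easy to describe in these terms. Along a path $a_t$ in $\A$ the zeros move continuously, and carry a subset $D$ to subsets $D_t$. Each squaring map $\Pic^d(\Sigma)\to\Pic^{2d}(\Sigma)$ is an unramified covering, so $N$ extends uniquely to a continuous family of square roots $N_t$ of $\Oh(D_t)$. Then $[D_t,N_t]$ is a continuous path of points of order two, and so it is the transport of $[D,N]$. In particular,
\begin{equation}\label{upper}
\text{every element of $G_0$ fixes $J$ pointwise, and acts on $W$ by a permutation of $Z$.}
\end{equation}

\section{The monodromy group}\label{sec:mon}

We shall show that (\ref{upper}) is the only restriction on $G_0$. The formula
\[
\langle D,D'\rangle=|D\cap D'|\bmod 2
\]
defines an alternating bilinear form on $W$. It is non-degenerate, because a set which meets every two-element subset of $Z$ evenly is $\emptyset$ or $Z$. We use the same notation for its pullback to $P[2]$ by $\partial$, which is $G_0$-invariant by (\ref{upper}).

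\begin{definition}
An {\rm edge} is an element $e\in P[2]$ such that $\partial e=\{x,y\}$ for two distinct zeros $x,y\in Z$; equivalently, $e=[\{x,y\},N]$ for a square root $N$ of $\Oh(x+y)$. Its {\rm transvection} is the linear map
\[
\sigma_e(u)=u+\langle u,e\rangle e,\qquad u\in P[2].
\]
\end{definition}

\subsection{The action on edges}

\begin{proposition}\label{transitive}
The group $G_0$ acts transitively on the set of edges.
\end{proposition}

\begin{proof}
The map $\Sigma\times\Sigma\to\Pic^2(\Sigma)$, $(x,y)\mapsto\Oh(x+y)$, is surjective on fundamental groups, since on $\Sigma\times\{y\}$ it is a translate of the Abel--Jacobi map. The pullback of the connected covering $\Pic^1(\Sigma)\to\Pic^2(\Sigma)$ by this map is therefore connected. A connected complex manifold stays connected when a proper closed analytic subset is removed, so
\[
Y=\{(x,y,N)\ :\ x\neq y,\ N^2\cong\Oh(x+y)\}
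\]
is a connected complex surface.

Since $\deg K^2(-x-y)=4g-6>2g-2$, the evaluation map $\mathcal{A}\to K^2_x\oplus K^2_y$ is surjective whenever $x\neq y$. Hence
\[
X=\{(x,y,N,q)\in Y\times\mathcal{A}\ :\ q(x)=q(y)=0\}
\]
is a holomorphic vector bundle over $Y$, and so a connected complex manifold. The subset $X_{reg}$ on which $q\in\A$ is non-empty and has closed analytic complement, so it is path connected.

Any two edges are represented by points of $X_{reg}$ lying over the base point $a$. Join these points by a path $(x_t,y_t,N_t,q_t)$ in $X_{reg}$. Then $q_t$ is a loop in $\A$, and $[\{x_t,y_t\},N_t]$ is the transport of the first edge along it, ending at the second.
\end{proof}

\subsection{The collision of two zeros}

\begin{proposition}\label{one}
The group $G_0$ contains the transvection of at least one edge.
\end{proposition}

\begin{proof}
Fix $p\in\Sigma$. The bundle $K^2(-2p)$ has degree $4g-6\geq2g$, so it has no base points. By Bertini's theorem its general section has simple zeros, none of them at $p$. This gives $b\in\mathcal{A}$ with a double zero at $p$ and $4g-6$ simple zeros. Choose $c\in\mathcal{A}$ with $c(p)\neq0$, and a local coordinate $z$ at $p$ in which $b/c=z^2$. For $t$ in a small disc $|t|\leq\epsilon$, the zeros of $a_t=b-tc$ are the points $z=\pm\sqrt t$, together with $4g-6$ simple zeros which stay away from $p$ and are single-valued holomorphic functions of $t$.

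Transport along paths in $\A$ preserves edges and the bilinear form, so we may take $a_\epsilon$ as the base point. Let $\sigma\in G_0$ be the monodromy around the circle $|t|=\epsilon$. This loop exchanges the two zeros $x,y$ given by $z=\pm\sqrt\epsilon$, and fixes the other zeros.

Consider the linear form $\varphi(u)=\langle\partial u,\{x,y\}\rangle$ on $P[2]$. If $\varphi([D,N])=0$, then $D$ contains both or neither of $x$ and $y$. In either case $D$ extends to a continuous family of divisors $D_t$ over the whole disc, the pair $x+y$ becoming $2p$ at $t=0$. As the disc is simply connected, $N$ extends to a continuous family of square roots of $\Oh(D_t)$ over it. Restricting to the boundary circle, we see that $\sigma$ fixes $[D,N]$.

Thus $\sigma-1$ vanishes on $\ker\varphi$, and so $\sigma(u)=u+\varphi(u)e$ for some $e\in P[2]$. Let $w$ be a third zero, and take $u$ with $\partial u=\{x,w\}$. Then $\varphi(u)=1$, and
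\[
\partial e=\partial u+\partial\sigma(u)=\{x,w\}\triangle\{y,w\}=\{x,y\}.
\]
Hence $e$ is an edge and $\sigma=\sigma_e$.
\end{proof}

\subsection{The representation on $P[2]$}

\begin{theorem}\label{main}
For $g\geq3$, the monodromy group $G_0$ consists of all automorphisms of $P[2]$ which fix $J$ pointwise and act on $W$ by a permutation of $Z$. Equivalently, in any basis whose first $2g$ vectors span $J$, it consists of all the matrices
\[
\left(\begin{array}{c|c} I_{2g}&A\\ \hline 0&\pi\end{array}\right),
\]
where $\pi$ is the action on $W$ of an arbitrary element of $S_{4g-4}$, and $A$ is an arbitrary $2g\times(4g-6)$ matrix over $\Z_2$.
\end{theorem}

\begin{proof}
By (\ref{upper}) every element of $G_0$ has this form. For $\gamma\in G_0$ we have $\gamma\sigma_e\gamma^{-1}=\sigma_{\gamma e}$, so by Propositions \ref{transitive} and \ref{one} the group $G_0$ contains $\sigma_e$ for every edge $e$. If $\partial e=\{x,y\}$, then $\sigma_e$ acts on $W$ as the transposition of $x$ and $y$. Hence every $\pi$ occurs.

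If $e$ is an edge and $\alpha\in J$, then $e+\alpha$ is also an edge. Since $\langle e,e\rangle=0$ and $\langle\,\cdot\,,\alpha\rangle=0$,
\begin{equation}\label{product}
\sigma_{e+\alpha}\sigma_e(u)=u+\langle u,e\rangle e+\langle u,e\rangle(e+\alpha)=u+\langle u,e\rangle\alpha .
\end{equation}
The two-element sets span $W$ and the form is non-degenerate, so the maps $\langle\,\cdot\,,\partial e\rangle\alpha$ span $\Hom(W,J)$. Composing automorphisms of the form $u\mapsto u+A\partial u$ adds the maps $A\in\Hom(W,J)$. Hence $G_0$ contains all of these automorphisms, that is, all the matrices with $\pi=1$. Multiplying by them, we obtain every $A$ for every $\pi$.
\end{proof}

Transvections labelled by edges already appear in \cite{Cop}, and the idea behind (\ref{product}), of comparing two elements which induce the same permutation, is used in \cite[Section 5.3.1]{thesis}. Having all the edges at our disposal is what reduces that calculation to one line.

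\begin{remark}
By the theorem, $J$ is exactly the subspace fixed by $G_0$. So the matrix form holds in every basis whose first $2g$ vectors are fixed, and in particular in the basis used in \cite{thesis}. The result is also phrased there in terms of the first mod $2$ cohomology of the fibre. As $P[2]$ is canonically $H_1(\Prym(S,\Sigma),\Z_2)$, this cohomology is the dual representation, on which the same group of matrices acts through row vectors.
\end{remark}

\section{Applications and further remarks}\label{sec:app}

\subsection{The orbits of the group}

We recover the count on which \cite[Section 8.1]{thesis} bases its study of the components of the moduli space of $SL(2,\mathbb{R})$-Higgs bundles.

\begin{proposition}
The group $G_0$ has $2^{2g}+g-1$ orbits in $P[2]$.
\end{proposition}

\begin{proof}
The $2^{2g}$ points of $J$ are fixed. As $A$ is arbitrary, the other orbits are the preimages of the non-zero orbits of $S_{4g-4}$ in $W$. These are labelled by $\min(|D|,4g-4-|D|)$, which takes the values $2,4,\ldots,2g-2$.
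\end{proof}

\subsection{Twisted Higgs bundles and genus two}

Let $L$ be a line bundle of degree $l\geq g+1$ on a compact Riemann surface of genus $g\geq2$, and consider the double covers $\eta^2+a=0$ for $a\in H^0(\Sigma,L^2)$ with simple zeros. Their Prym varieties have dimension $g-1+l$, so the count in Proposition \ref{model} holds with $K$ replaced by $L$. Propositions \ref{transitive} and \ref{one} need only $\deg L^2-2\geq2g$. The same proof therefore gives Theorem \ref{main} for this family, with $S_{2l}$ in place of $S_{4g-4}$ and $\dim W=2l-2$. This includes the bundles $L\not\cong K$ with $g+1\leq l\leq2g-2$, which lie outside the hypotheses of \cite{BS} and \cite{Bar}.

For $L=K$ the inequality $l\geq g+1$ reads $g\geq3$, and this assumption cannot be dropped. In genus two every quadratic differential is invariant under the hyperelliptic involution (see \cite{Cop}), so its four simple zeros form two conjugate pairs. The common class of these pairs is a non-zero vector of $W$ fixed by the monodromy, whereas $S_4$ fixes no such vector.

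\begin{thebibliography}{99}

\bibitem{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \textit{Geometry of algebraic curves, Volume I}, Springer, 1985.

\bibitem{Bar} D. Baraglia, \textit{Monodromy of the $SL(n)$ and $GL(n)$ Hitchin fibrations}, Math. Ann. 370 (2018); arXiv:1612.01583.

\bibitem{BS} D. Baraglia and L. P. Schaposnik, \textit{Monodromy of rank 2 twisted Hitchin systems and real character varieties}, Trans. Amer. Math. Soc. 370 (2018), 5491--5534; arXiv:1506.00372.

\bibitem{BNR} A. Beauville, M. S. Narasimhan and S. Ramanan, \textit{Spectral curves and the generalised theta divisor}, J. Reine Angew. Math. 398 (1989), 169--179.

\bibitem{Cop} D. J. Copeland, \textit{Monodromy of the Hitchin map over hyperelliptic curves}, Int. Math. Res. Not. (2005); arXiv:math/0412265.

\bibitem{Har} J. Harris, \textit{Galois groups of enumerative problems}, Duke Math. J. 46 (1979), 685--724.

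\bibitem{Hit87} N. J. Hitchin, \textit{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. 55 (1987), 59--126.

\bibitem{Hit13} N. J. Hitchin, \textit{Higgs bundles and characteristic classes}, arXiv:1308.4603.

\bibitem{Mum} D. Mumford, \textit{Prym varieties I}, in Contributions to Analysis, Academic Press, 1974, 325--350.

\bibitem{thesis} L. P. Schaposnik, \textit{Spectral data for $G$-Higgs bundles}, D.Phil. thesis, University of Oxford, 2012; arXiv:1301.1981.

\bibitem{Sch13} L. P. Schaposnik, \textit{Monodromy of the $SL_2$ Hitchin fibration}, Internat. J. Math. 24 (2013); arXiv:1111.2550.

\bibitem{Wal} K. Walker, \textit{Quotient groups of the fundamental groups of certain strata of the moduli space of quadratic differentials}, Geom. Topol. 14 (2010).

\end{thebibliography}

\end{document}
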